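\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Smooth Legendrian varieties quasihomogeneous\\ under a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the smooth Legendrian subvarieties of projective space on which a reductive group of projective transformations has a dense orbit. They are the linear subspaces, a series of monomial curves, the subadjoint varieties and the projected hyperplane sections of the subadjoint varieties. The group, the representation and the dimension are arbitrary.
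\end{abstract}

\tableofcontents

\section{Introduction}

Smooth complex Legendrian varieties are plentiful, but few of the known ones have many symmetries. Those with a dense orbit have been classified in the following situations.
\begin{enumerate}
\item The homogeneous ones are the linear subspaces and the \emph{subadjoint varieties} (see \cite{LM2}, \cite{Bu1}). These are the twisted cubic, the products $\PP^1\times Q^m$ of a line and a quadric, and
\[
Gr_L(3,6)\subset\PP^{13},\quad Gr(3,6)\subset\PP^{19},\quad
\mathbb S_6\subset\PP^{31},\quad E_7/P_7\subset\PP^{55}.
\]
\item The toric ones are listed in \cite{Bu2}. In dimension at least two, the only inhomogeneous example is $\PP^2$ blown up in three points.
\item Buczy\'nski \cite{Bu3} classified the Legendrian varieties preserved by $\SL_m\times\SL_m$ acting on pairs of matrices, and determined the smooth ones. He found one inhomogeneous example, of dimension 8. Symmetric and skew-symmetric matrices give two more, of dimensions 5 and 14.
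\end{enumerate}
Later work has concentrated on recognising the subadjoint varieties. Hwang characterised them by Euler symmetry \cite{Hw1} and by the isotropy representation \cite{Hw2}, and Ye by the degree of the dual variety \cite{Ye}.

In this article we extend the classification of smooth varieties in \cite{Bu3} to every reductive group and every representation. The results are stated in section \ref{results}.

\subsection{Notation and definitions}

\subsubsection{The variety $X$ and the group $\Gamma$}

Let $(V,\omega)$ be a complex symplectic vector space of dimension $2n+2$. A subvariety $X\subset\PP(V)$ is \emph{Legendrian} if its affine cone $\hat X$ has Lagrangian tangent spaces at its smooth points. Except in the statement of theorem \ref{main}, we assume that $X$ is Legendrian, \emph{smooth, irreducible and not linear}. Then $X$ spans $\PP(V)$, because a Legendrian variety in $\PP(v^\perp)$ is a cone with vertex $[v]$.

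We put $L=\cO_X(1)$ and write $\hat T\subset V\otimes\cO_X$ for the bundle of affine tangent spaces. The identity component of the stabiliser of $X$ in $\Sp(V)$ is denoted by $\Gamma$. To $\xi\in\mathfrak{sp}(V)$ we attach the quadric $q_\xi(v)=\omega(\xi v,v)$.

We write $S^j$ for the irreducible $\SL_2$-module of dimension $j+1$, and $\xi_+,\xi_-$ for the root vectors of $\mathfrak{sl}_2$.

\subsubsection{Extremal components}

One-parameter subgroups are always non-trivial. If $\tau\colon\C^*\to\Gamma$ is one, we write $V=\bigoplus V_j$ and $v=\sum v_j$ for the weight decomposition. If $a$ is the largest weight, the \emph{extremal component} of $\tau$ is $X_\tau:=X\cap\PP(V_a)$.

\subsubsection{Reductions}\label{reductions}

Let $Z\subset\PP(\tilde V)$ be subadjoint and let $K\subset\tilde V$ be isotropic. Suppose that $Z$ meets $\PP(K^\perp)$ transversally and that projection from $K$ embeds the intersection in $\PP(K^\perp/K)$. We call the image $Z_K$ a \emph{reduction} of $Z$.

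Let $\dim Z\ge3$. The hyperplanes transversal to $Z$ form a single orbit. By \cite{Bu4} they yield a smooth Legendrian variety $Z_K$ with $\dim K=1$, the \emph{hyperplane reduction} of $Z$. Explicitly, $Z$ is the closure of $\{[1,A,\det(A)A^{-1},\det A]\}$, where $A$ runs through a semisimple Jordan algebra of rank 3 (see \cite{LM1}, \cite{LM2}). Its hyperplane reduction is
\begin{equation}\label{jordan}
\overline{\big\{[A,A^{-1}] \mid \det A=1\big\}}.
\end{equation}

\subsection{Main results}\label{results}

\begin{theo}\label{main}
Let $X\subset\PP(V)$ be a smooth irreducible Legendrian variety. A connected reductive subgroup of $\PGL(V)$ preserves $X$ and has a dense orbit on it if and only if $X$ is projectively equivalent to one of the following:
\begin{itemize}
\item[1.] a linear subspace;
\item[2.] the closure of the curve $[1,t,t^{d-1},t^d]$ in $\PP^3$, for some $d\ge4$;
\item[3.] a subadjoint variety;
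\item[4.] the hyperplane reduction of $\PP^1\times Q^n$ with $n\ge2$, or of $Gr_L(3,6)$, $Gr(3,6)$, $\mathbb S_6$ or $E_7/P_7$.
\end{itemize}
\end{theo}

All these varieties do have a dense orbit. For 2.\ use $\C^*$, and for 4.\ use the group preserving the determinant in \eqref{jordan}. The open orbits in 4.\ are symmetric spaces, so the list is also the list of smooth spherical Legendrian varieties that are equivariantly embedded.

The proof divides according to the shape of the extremal components. One half of it needs no reductivity.

\begin{theo}\label{nonlinear}
Assume that some extremal component of $X$ is not linear.
\begin{itemize}
\item[(a)] Either $X$ is a fibration in quadrics over $\PP^1$, or $X$ is a reduction $Z_K$ of $Gr_L(3,6)$, $Gr(3,6)$, $\mathbb S_6$ or $E_7/P_7$, with $\dim K$ at most $0$, $1$, $3$ or $7$ respectively.
\item[(b)] If $\Gamma$ has a dense orbit, then $X$ is as in 3.\ or 4.\ of theorem \ref{main}.
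\end{itemize}
\end{theo}

In section \ref{torus} we produce an extremal component that is a quadric. In section \ref{quadrics} we reconstruct $X$ from a vector bundle on this quadric and identify the bundle by a vanishing theorem. When all extremal components are linear, the weight polytopes of $V$ must have many vertices. This is rarely compatible with the bound on $\dim V$ imposed by a dense orbit. That comparison, in section \ref{linear}, completes the proof of theorem \ref{main}.

\subsection{Generalisation: non-reductive groups}

We expect the list in theorem \ref{main} to remain complete for arbitrary connected subgroups of $\PGL(V)$, but we do not prove this. By the two theorems, a further example would have only linear extremal components, and no reductive subgroup of $\Gamma$ would have a dense orbit on it.

\subsection{Results used in the proofs}

Besides the Bia{\l}ynicki-Birula decomposition \cite{BB}, we use the following.

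\begin{itemize}
\item[(F1)] Every connected subgroup of $\PGL(V)$ preserving $X$ lies in the image of $\Gamma$ \cite{Bu2}. An element $\xi\in\mathfrak{sp}(V)$ is tangent to $\Gamma$ if and only if $q_\xi$ vanishes on $X$ \cite{Bu1}.

\item[(F2)] The Gauss map $x\mapsto\hat T_x$ is finite, and a linear subspace $\PP(K)\subset X$ has dimension at most $n/2$. Both follow from Zak's theorem on tangencies \cite[Ch.~I]{Zak}. For the second, note that $\PP(K^\perp)$ is tangent to $X$ along $\PP(K)$.

\item[(F3)] If $n\ge3$, then $\hat T^*$ has degree at least 2 on every line in $X$. Indeed, $\det\hat T^*=K_X+(n+1)L$, and $K_X+(n-1)L$ is nef unless $(X,L)$ is a linear space, a quadric or a scroll over a curve \cite[\S7.2]{BS}. These are excluded by $h^0(L)\ge2n+2$ and (F2).

\item[(F4)] A smooth non-degenerate proper subvariety of a projective space whose dual is smooth is a quadric, a Segre variety $\PP^1\times\PP^r$, $Gr(2,5)$ or the spinor tenfold. This classification of Ein \cite{Ein} was completed by Fedorov \cite{Fed}.

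\item[(F5)] If $X$ is the closure of $\{[1,t,dF(t),-F(t)]\}$ for a cubic form $F$, then $X$ is subadjoint \cite[cor.~26]{LM2}.

\item[(F6)] Let $Z$ be $\mathbb S_6$ or $E_7/P_7$. It is arithmetically Cohen--Macaulay. Its dual variety, identified by $\omega$ with its tangent variety, is an invariant quartic $\{f=0\}$. The singular locus of this quartic consists of $Z$ and one more orbit \cite{LM1}.

\item[(F7)] The spinor bundles on a smooth quadric $Q^m$, $m\ge3$, are homogeneous, stable of slope $-\frac12$, of rank $2^{\lfloor(m-1)/2\rfloor}$, and have no cohomology. If $\cS$ is a sum of spinor bundles, then $H^0(\cS^*)^*$ is a sum of (half-)spin modules, and there is an exact sequence
\[
0\to\cS\to H^0(\cS^*)^*\otimes\cO\to\cS'\to0,
\]
where $\cS'$ is a sum of dual spinor bundles and $\rk\cS'=\rk\cS$ \cite{Ott}. Any bundle $\cS$ with $H^\bullet(\cS^*(-t))=0$ for $1\le t\le m$ is such a sum (Kn\"orrer; see \cite{Bea}). The same holds on the conic $Q^1$, whose spinor bundle is $\cO_{\PP^1}(-1)$.

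\item[(F8)] If $\PP(S^d)$ contains a smooth three-dimensional $\SL_2$-orbit closure, then $d$ is divisible by 3 or 4 \cite[lem.~4.1, prop.~4.2]{AF}.
\end{itemize}

\section{Torus actions and their fixed points}\label{torus}

\begin{lem}\label{cell}
Let $\tau$ be a one-parameter subgroup of $\Gamma$ with largest weight $a$.
\begin{itemize}
\item[(i)] $X_\tau$ is smooth, irreducible and spans $\PP(V_a)$. The map $v\mapsto v_a$ sends $\hat X$ onto $\hat X_\tau$. We have $\hat T|_{X_\tau}=\bigoplus E_j$, where $E_j\subset V_j\otimes\cO$ is a subbundle and $E_{-j}$ is its annihilator.
\item[(ii)] If $j$ is the second largest weight, $v\in\hat X$ and $x=v_a\ne0$, then $v_j\in E_{j,x}$.
\item[(iii)] Suppose $V_a=\C x$. Give $E_{j,x}$ the degree $a-j$. Then $X$ is the closure of
\[
\big\{[1,t,dF(t),2F(t)-\langle t,dF(t)\rangle]\big\},
\]
where $F\ne0$ is a polynomial on $\bigoplus_{j<a}E_{j,x}$ of weighted degree $2a$, without terms of order less than 3. It can be chosen invariant under any given connected semisimple subgroup of $\Gamma$ commuting with $\tau$.
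\item[(iv)] Let $\lambda$ be a vertex of the weight polytope of $V$ for a torus in $\Gamma$. Let $x\in\hat X$ and $u\in\hat T_x$ be non-zero vectors of weights $\lambda$ and $\mu\ne\lambda$. Suppose that no $\lambda+k(\mu-\lambda)$ with $k\ge2$ is a weight, as is the case if $\mu$ is a vertex. Then the line $xu$ lies in $X$.
\end{itemize}
\end{lem}

\begin{proof}
The open Bia{\l}ynicki-Birula cell is $X\cap\{v_a\ne0\}$, and its limit map is $v\mapsto v_a$. Together with the fact that $\hat T_x$ is Lagrangian and $\tau$-stable for $x\in X_\tau$, this gives (i).

An equivariant linear projection identifies the fibre $\{v\in\hat X\mid v_a=x\}$ with its tangent space $\bigoplus_{j<a}E_{j,x}$. The inverse is an equivariant polynomial map $\phi(t)=x+t+(\text{terms of order}\ge2)$. Its component of smallest positive degree is linear, which is (ii).

For (iii), choose an invariant Lagrangian complement to $\hat T_x$. The form $\omega(v,dv)$ vanishes on $\hat X$, which says that $\phi$ has the stated shape. The polynomial $F$ is determined by $\phi$, so it is homogeneous and invariant.

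For (iv), take $\tau$ in the torus with $V_a=V_\lambda$, and take $\phi$ equivariant for the whole torus. The coefficient of $s^k$ in $\phi(su)$ has weight $\lambda+k(\mu-\lambda)$. Hence $\phi(su)=x+su$.
\end{proof}

A link between Legendrian varieties and smooth varieties with smooth duals already appears in \cite{Bu4}. Here it takes the following form.

\begin{prop}\label{sl2}
Assume that some extremal component is not linear. Then there is a symplectic decomposition $V=(U\otimes\C^2)\oplus V_0$, where $U$ is a quadratic space of dimension $m+2\ge3$, with two properties. The group $\SL_2$, acting on $\C^2$ and trivially on $V_0$, lies in $\Gamma$. The extremal component of its torus is the quadric $Q^m\subset\PP(U)$.
\end{prop}

\begin{proof}
Let $X_\tau\ne\PP(V_a)$, and identify $V_{-a}$ with $V_a^*$. If a form $P$ vanishes on $X_\tau$, then $P(v_a)$ vanishes on the Lagrangian $\hat X$. So its Hamiltonian flow $v\mapsto v+s\,dP(v_a)$ preserves $\hat X$.

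Thus for every $y\ne0$ conormal to $\hat X_\tau$ at $x$, the line $xy$ lies in $X$. This shows $X_\tau^\vee\subset X_{-\tau}$. It also shows $x\in\hat T_y\cap V_a$, which means that $x$ is conormal to $\hat X_{-\tau}$ at $y$. Hence $X_\tau\subset X_{-\tau}^\vee$, and the opposite inclusion holds by symmetry. So $X_\tau$ and $X_{-\tau}$ are dual to each other, and (F4) applies.

In each of the four cases, $V_a$ has a direct summand $U$ such that $X_\tau$ projects onto a smooth quadric in $\PP(U)$, and $X_\tau^\vee$ projects onto the dual quadric in $\PP(U^*)$. We take respectively $U=V_a$, $\C^2\otimes\C^2$, $\bigwedge^2\C^4$ and a half-spin module of $\Spin_8$. The equations of both quadrics vanish on $X$. By (F1) they generate a copy of $\mathfrak{sl}_2$ tangent to $\Gamma$. It acts in the standard way on $U\oplus U^*\simeq U\otimes\C^2$, and trivially on the orthogonal complement. Lemma \ref{cell}(i) identifies its extremal component.
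\end{proof}

\section{Varieties with a non-linear extremal component}\label{quadrics}

In this section we prove theorem \ref{nonlinear}.

\subsection{Lagrangian bundles on quadrics}

\begin{lem}\label{extension}
Let $m=1$ or $m\ge3$, let $V_0$ be symplectic, and let $E\subset V_0\otimes\cO$ be a Lagrangian subbundle on $Q^m$. Assume
\[
H^0(E)=0,\qquad H^{>0}(E^*)=0,\qquad H^\bullet(E^*(-t))=0\ \text{ for }0<t<m.
\]
Then there are a sum of spinor bundles $\cS$, a $\Spin_{m+2}$-invariant symplectic form on $\tilde V_0=H^0(\cS^*)^*$ for which $\cS$ is Lagrangian, and an isotropic subspace $K\subset\tilde V_0$ of dimension $h^1(E)$, such that $V_0=K^\perp/K$. For every $x$ we have $K\cap\cS_x=0$, and $E_x$ is the image of $\cS_x\cap K^\perp$.
\end{lem}

\begin{proof}
The sequence $0\to E\to V_0\otimes\cO\to E^*\to0$ shows that $E$ has cohomology only in degree 1. So in the universal extension
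\[
0\to E\to\cS\to H^1(E)\otimes\cO\to0
\]
the bundle $\cS$ has no cohomology. Then $H^\bullet(\cS^*(-t))$ vanishes for $t=m$ by Serre duality, and for $0<t<m$ by assumption. By (F7), $\cS$ is a sum of spinor bundles.

Put $\Lambda=H^0(E^*)^*\subset\tilde V_0$. Then $\tilde V_0/\Lambda=H^1(E)$, and $\cS_x$ maps onto this quotient with kernel $E_x$. Hence $(\Lambda\otimes\cO)/E=\cS'$. The natural map $\Lambda\to V_0$ is surjective, and its kernel $K$ has dimension $h^1(E)$.

The bilinear forms on $\Lambda$ that vanish on every $E_x\times E_x$ make up $\Hom(\cS',E^*)$. Those on $\tilde V_0$ that vanish on every $\cS_x\times\cS_x$ make up $\Hom(\cS',\cS^*)$. Restriction is a bijection between these spaces, since $\operatorname{Ext}^\bullet(\cS',\cO)=0$. So the pull-back of $\omega$ to $\Lambda$ has a unique extension $\tilde\omega$ of this kind. By uniqueness $\tilde\omega$ is skew. It is invariant, because all morphisms between sums of dual spinor bundles are equivariant.

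The kernel of $\tilde\omega\colon\cS'\to\cS^*$ is a sum of dual spinor bundles. It lies in the kernel $K\otimes\cO$ of $\cS'\to E^*$, so by slopes it is zero. Thus $\cS'\to\cS^*$ is an isomorphism, and on taking sections we see that $\tilde\omega$ is non-degenerate. Finally $K\subset\Lambda^\perp$, with equality by dimension, and $K\cap\cS_x=(\Lambda+\cS_x)^\perp=0$.
\end{proof}

\subsection{Fibrations in quadrics}

\begin{prop}\label{pencil}
Assume that a one-parameter subgroup $\tau$ of $\Gamma$ has only one positive weight $a$, and that $\dim V_a=2$. Then $n\ge2$ and $X$ is a fibration in quadrics over $\PP^1$. If $\Gamma$ has a dense orbit, then $X$ is $\PP^1\times Q^{n-1}$ or the hyperplane reduction of $\PP^1\times Q^n$.
\end{prop}

\begin{proof}
Here $X_\tau=\PP^1$, and $V_0\ne0$ as $X$ is not linear. For a line $\alpha\subset V_a$ with annihilator $\alpha^\perp\subset V_{-a}$, put
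\[
\cE_\alpha=\alpha\oplus E_{0,\alpha}\oplus\alpha^\perp.
\]
This defines a Lagrangian subbundle $\cE\subset V\otimes\cO_{\PP^1}$. By (F1), $\omega(v_a,v_{-a})$ vanishes on $X$. With lemma \ref{cell}(ii) this gives $\hat X\subset\bigcup\cE_\alpha$. In particular $H^0(\cE)=0$, since a vector in every $\cE_\alpha$ would be orthogonal to $X$.

The expression $\kappa(v)=\omega(v,dv)$ is a quadratic form on $\cE$ with values in $\Omega_{\PP^1}$. It is the sum of a hyperbolic plane and a form on $E_0$. The latter is non-zero, because $E_0$ is not constant. So $Y=\{\kappa=0\}\subset\PP(\cE)$ is an integral $n$-fold. As $\omega(v,dv)$ vanishes on $\hat X$, the variety $Y$ maps birationally onto $X$.

This map is injective. Indeed, $\alpha$ is visibly determined by $v$ unless $v\in V_0$. In that case $v+\alpha$ and $v+\alpha^\perp$ lie in $\hat X$, so $\hat T_v\supset\alpha\oplus\alpha^\perp$. Since $\hat T_v$ is isotropic, this holds for only one $\alpha$. By Zariski's main theorem $Y\simeq X$.

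Write $\cE=\bigoplus\cO(-e_i)$ with $e_i\ge1$, and put $k=\sum(e_i-1)=h^1(\cE)$. The discriminant of $\kappa$ has degree $2k$. Its zeros are simple because $Y$ is smooth, so there are $2k$ singular fibres. The action of the connected group $\Gamma$ descends to $\PP^1$. If it has a dense orbit, there are at most two singular fibres, so $k\le1$.

Apply lemma \ref{extension} to $\cE$. It gives the space $\C^2\otimes\C^{n+1+k}$, with the symplectic form induced by a non-degenerate quadratic form on the second factor. Under this identification $Y$ is the scheme $(\PP^1\times Q^{n+k-1})\cap\PP(K^\perp)$, where $\dim K=k$.
\end{proof}

\subsection{Reconstruction from the quadric}\label{reconstruction}

We prove theorem \ref{nonlinear}(a). Take the decomposition of proposition \ref{sl2} and let $\tau$ be the torus of $\SL_2$. Write $v=(x,z,y)\in U\oplus V_0\oplus U$ for the components of weights $1,0,-1$, so that
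\[
\omega(v,v')=\langle x,y'\rangle-\langle x',y\rangle+\omega(z,z').
\]
By (F1), the quadrics $\langle x,x\rangle$, $\langle x,y\rangle$ and $\langle y,y\rangle$ vanish on $X$. Put $Q=Q^m$, $E=E_0$ and $e=\rk E$. Then $n=m+e+1$, and $\hat T_x=x^\perp\oplus E_x\oplus\C x$ along $Q$.

For $z\in E_x$ define $\theta_x(z)\in x^\perp/\C x$ by requiring
\[
2\langle\theta_x(z),dx\rangle=\omega(z,dz)
\]
along all arcs $(x,z)$ with $z\in E_x$. Thus $\theta$ is the derivative of the subspace $E_x$ with respect to $x$. We have
\begin{equation}\label{formula}
\hat X\cap\{x\ne0\}=\big\{(x,z,y)\mid x\in\hat Q\setminus0,\ z\in E_x,\ y\in\theta_x(z)\big\}.
\end{equation}
The inclusion from left to right follows from lemma \ref{cell}(ii), $\langle x,y\rangle=0$ and $\omega(v,dv)=0$. Equality holds because the right side is irreducible of dimension $n+1$. So the pair $(V_0,E)$ determines $X$.

If $V_0=0$, then $X=\PP^1\times Q$. Suppose $V_0\ne0$. Since $X$ spans $\PP(V)$, we have $H^0(E)=0$, so $\theta$ is not identically zero. Its values are isotropic, hence $m\ge2$.

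If $m=2$, then $\theta$ is everywhere tangent to one of the two rulings of $Q$. It is then also orthogonal to this ruling, so $E$ is constant along it. Write $U=A\otimes B$ with $E$ pulled back from $\PP(A)$. By \eqref{formula}, $\SL(B)$ preserves $X$. The product of its torus with $\tau$ satisfies the hypothesis of proposition \ref{pencil}.

From now on $m\ge3$.

\paragraph{The rank of $E$.}
We claim that $e\ge m-1$. Let $Y\subset Q$ be a component of a general fibre of the map from the total space of $E$ onto its image in $V_0$. It is smooth and projective. If $Y$ lies over $z$, then $x\mapsto\theta_x(z)$ is a non-zero section on $Y$ of
\[
\big(U\otimes\cO(-1)\big)/\cO(-2).
\]
If $\dim Y\ge2$, no such section exists, because $H^0(\cO_Y(-1))=H^1(\cO_Y(-2))=0$ by Kodaira vanishing. So $\dim Y\le1$, and $m+e-1\le\dim V_0=2e$.

\paragraph{Picard group.}
Put $X^\circ=X\cap\{x\ne0\}$. Its complement consists of the opposite quadric $Q_-$, of codimension $e+1$, and the cells over the components of $X\cap\PP(V_0)$. At a point of $X\cap\PP(V_0)$ the tangent space is $\SL_2$-stable. It therefore meets $U\otimes\C^2$ in $I\otimes\C^2$, where $\dim I=\frac m2+1$. So these cells, if any exist, have codimension $\frac m2+1$.

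It follows that $\Pic X=\Pic X^\circ=\Pic Q=\mathbb ZL$. The weight of $\det\hat T$ is $m$ on $Q$ and $-m$ on $Q_-$, so $\det\hat T=L^{-m}$. Consequently
\begin{equation}\label{degrees}
-K_X=(e+2)L,\qquad\det E=\cO_Q(2-m).
\end{equation}

\paragraph{Vanishing.}
We use a weight estimate for local cohomology, as in \cite{Tel}. Linearise the action so that the coordinates $x,z,y$ have degrees $0,1,2$. The map $X^\circ\to Q$ is affine, and the degree one part of the direct image of $L^l$ is $E^*(l-1)$. Hence
\[
H^i(X^\circ,L^l)_1=H^i(Q,E^*(l-1)).
\]

Consider a stratum of $X\setminus X^\circ$ with normal bundle $N$. The local cohomology sheaf of $L^l$ along it is filtered with quotients $L^l\otimes\det N\otimes\operatorname{Sym}^jN$. Functions on the fibres of the stratum over its fixed component have non-negative degrees.
\begin{itemize}
\item Over $\PP(V_0)$, both $L$ and $N$ have degree 1. So the local cohomology has degrees at least $l+\frac m2+1$.
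\item On $Q_-$, the bundle $L$ has degree 2, and $N$ has degrees $1,\dots,1,2$. So the local cohomology has degrees at least $2l+e+2$.
\end{itemize}
Let $l>-\frac m2$. As $e\ge m-1$, both bounds exceed 1, and therefore
\[
H^i(Q,E^*(l-1))=H^i(X,L^l)_1.
\]
By \eqref{degrees} and Kodaira vanishing, the right side is zero for $i>0$. It is also zero for $i=0$ and $l\le0$.

Thus $H^{>0}(E^*)=0$, and $H^\bullet(E^*(-t))=0$ for $1\le t\le\lceil m/2\rceil$. For the same $t$, the sequence $0\to E\to V_0\otimes\cO\to E^*\to0$ gives $H^\bullet(E(-t))=0$. Serre duality then gives $H^\bullet(E^*(t-m))=0$. So $E$ satisfies all the assumptions of lemma \ref{extension}.

\paragraph{Identification.}
Let $\cS$, $\tilde V_0$ and $K$ be as in that lemma. By \eqref{degrees}, $\cS$ has degree $2-m$, hence rank $2(m-2)$. This number is divisible by $2^{\lfloor(m-1)/2\rfloor}$, so
\[
m\in\{3,4,6,10\},\qquad k:=\dim K=2(m-2)-e\le m-3.
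\]
The symplectic module $\tilde V_0$ has dimension $4(m-2)$. In the four cases it must be the spin module, the sum of the two half-spin modules, twice a half-spin module, and a half-spin module. So $(\tilde V_0,\cS)$ depends only on $m$, up to isomorphism and an isometry of $U$.

The varieties $Gr_L(3,6)$, $Gr(3,6)$, $\mathbb S_6$ and $E_7/P_7$, with the $\SL_2$ of a long root, are of the type considered here. They have $m=3,4,6,10$ and $\dim V_0=4(m-2)$, so for them $K=0$. Hence \eqref{formula}, applied to $(\tilde V_0,\cS)$, describes one of these four varieties. Call it $Z\subset\PP(\tilde V)$, where $\tilde V=(U\otimes\C^2)\oplus\tilde V_0$.

Let $X'=Z\cap\PP(K^\perp)$. The map $\theta$ of $E$ is the restriction of the map $\theta$ of $\cS$. So over $\{x\ne0\}$ the intersection is transversal, and it projects isomorphically onto $X^\circ$. Any further component of $X'$ would be $\SL_2$-stable and contained in $\{x=0\}$, hence in $Z\cap\PP(\tilde V_0)$. This is impossible, as that set has codimension at least $m+2>k$ in $Z$. Thus $X'$ is an irreducible, generically reduced complete intersection in $Z$, and so it is integral.

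The $z$-components of points of $\hat Z$ lie in $\bigcup\cS_x$, so $\PP(K)$ is disjoint from $Z$. Therefore $X'\to X$ is finite and birational, hence an isomorphism. This shows $X=Z_K$ and proves theorem \ref{nonlinear}(a).\qed

\subsection{Reductions with a dense orbit}

We prove theorem \ref{nonlinear}(b). By proposition \ref{pencil} and section \ref{reconstruction}, it is enough to show that $X=Z_K$ has no dense orbit when $2\le k\le m-3$. In that case $m$ is 6 or 10. Let $f$ be the quartic of (F6).

First we show that $f|_K$ has no critical point $v\ne0$. Such a point satisfies $f(v)=0$. Its contact locus $\{[w]\in Z\mid v\in\hat T_wZ\}$ lies in $\PP(v^\perp)$. By transversality it is disjoint from $\PP(K^\perp)$. There are two cases.
\begin{itemize}
\item If $df_v\ne0$, then by biduality $df_v=\omega(w,\cdot)$ for a contact point $w$. Since $w\notin K^\perp$, the point $v$ is not critical.
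\item Suppose $df_v=0$. A vector $(u,0,0)$ with $u$ non-isotropic is not in $\hat Z$, and it is a singular point of the quartic for reasons of weight. Its contact locus contains $Q\cap\PP(u^\perp)$. By (F6) and semicontinuity, the contact locus of $v$ has dimension at least $m-1\ge k-1$. So it meets $\PP(K^\perp)$, a contradiction.
\end{itemize}
Thus the partial derivatives of $f|_K$ form a regular sequence of cubics. In particular they have no linear syzygies, so no non-zero element of $\mathfrak{gl}(K)$ annihilates $f|_K$.

By (F6), the ideal of $X'$ in $\PP(K^\perp)$ is the restriction of the ideal of $Z$. So every quadric through $X$, pulled back to $K^\perp$, is the restriction of some $q_\xi$ vanishing on $Z$. Then $\omega(\xi K,K^\perp)=0$, that is, $\xi K\subset K$. As $\xi$ annihilates $f$, we get $\xi K=0$. Hence $\xi$ annihilates all the linear forms $df_v$ with $v\in K$.

These forms span $K^*$, and $X'$ spans $\PP(K^\perp)$. So the ratio of two of them is a non-constant rational function on $X'\simeq X$. By (F1) it is $\Gamma$-invariant, and there is no dense orbit.\qed

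\section{Varieties with linear extremal components}\label{linear}

We now complete the proof of theorem \ref{main}. By (F1), there is a \emph{maximal} connected reductive subgroup $G\subset\Gamma$ with a dense orbit. In particular
\begin{equation}\label{dimension}
\dim V\le2\dim G+2.
\end{equation}
By the results so far, we may make the following assumptions throughout the section:
\begin{quote}
all extremal components are linear, $X$ is not subadjoint, and no one-parameter subgroup satisfies the hypothesis of proposition \ref{pencil}.
\end{quote}
We show that $X$ is a monomial curve or the hyperplane reduction of $Gr_L(3,6)$.

Up to a finite cover, $G=C\times G_1\times\dots\times G_s$. Here $C$ is a torus of dimension $c$, and the $G_i$ are simple and simply connected, with maximal tori $T_i$. We will often use the following observation.
\begin{quote}
$(\ast)$ If a reductive subgroup $H\subset G$ fixes $x\in X$, then $\hat T_x\cap V^H$ is Lagrangian in $V^H$. It is stable under every element that normalises $H$ and fixes $x$.
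\end{quote}

\subsection{Weight polytopes}

The use of weight polytopes follows the toric case \cite{Bu2}.

\begin{lem}\label{polytope}\hfill
\begin{itemize}
\item[(i)] The weight polytope of a two-dimensional torus in $\Gamma$ is not a parallelogram. That of a three-dimensional torus has more than 8 vertices.
\item[(ii)] Every non-trivial homomorphism $\SL_2\to\Gamma$ has a weight at least 2 on $V$.
\item[(iii)] Let $\alpha$ be a root of $G$, and let $\sigma$ be a one-parameter subgroup of the maximal torus with $\langle\alpha,\sigma\rangle=0$. Let $a$ and $b$ be the largest weights of $\alpha^\vee$ and $\sigma$. Then $(a,b)$ is not a weight of $(\alpha^\vee,\sigma)$, and some weight $(p,q)$ satisfies $p/a+q/b>1$.
\end{itemize}
\end{lem}

\begin{proof}
The weight spaces on any proper face span a linear subspace of $X$. So if $x$ has as its weight a vertex $\lambda$, then $\hat T_x$ contains $V_\mu$ for every $\mu$ that shares a proper face with $\lambda$. No two such $\mu$ are opposite, since $\hat T_x$ is isotropic. This excludes a parallelogram.

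In a three-dimensional polytope with at most 8 vertices, every vertex would then share faces with only three others. The polytope would be simple and simplicial, hence a tetrahedron. But it is centrally symmetric. This proves (i).

If the largest weight in (ii) were 1, then $q_{\xi_-}$ would be non-zero on $V_1\subset\hat X$, contrary to (F1).

The polygon in (iii) is symmetric in both axes. If the first assertion failed it would be a rectangle, and if the second failed it would be a rhombus.
\end{proof}

\subsection{Blocks}

Decompose $V$ into orthogonal \emph{blocks}. The \emph{single blocks} are pairwise non-isomorphic irreducible symplectic modules. The \emph{double blocks} have the form $R\oplus R^*$ with $R$ irreducible.

\begin{lem}\label{blocks}
We have $V^G=0$, and there are at most $c+1$ double blocks. If a one-parameter subgroup of $\Sp(V)$ commutes with $G$ and its quadric vanishes on $X$, then it lies in $C$.
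\end{lem}

\begin{proof}
The last statement follows from (F1) and the maximality of $G$. Because of the dense orbit, two invariant forms of the same degree are linearly dependent on $X$. So the symplectic space $V^G$ is zero. The torus that scales the double blocks symplectically has invariant quadrics. Those vanishing on $X$ form a subspace of codimension at most one. Hence this torus has dimension at most $c+1$.
\end{proof}

The \emph{level} of a $G_i$-module is the largest weight of $\alpha^\vee$, for a long root $\alpha$. Let $a_i$ be the level of $V$. By lemma \ref{polytope}(ii), $a_i\ge2$. Let $B_i$ be the sum of the blocks of $G_i$-level $a_i$, and put
\[
\eps_i:=\dim B_i-2\dim G_i .
\]
We say that a block \emph{links} two groups if both act non-trivially on it. Lemma \ref{polytope}(iii) has two consequences.
\begin{itemize}
\item[(A)] No two of the $B_i$ share a block. No $B_i$ contains a block on which a one-parameter subgroup of $C$ attains its largest weight.
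\item[(B)] Each $G_i$ is linked to every other $G_j$, and to every one-parameter subgroup of $C$.
\end{itemize}

Define the \emph{cost} of an irreducible module to be its dimension if it is symplectic, and twice its dimension otherwise. A symplectic module containing it has at least that dimension. For a simple group $H$, the irreducible modules of level at least 2 and cost at most $2\dim H+2$ are:
\begin{itemize}
\item the adjoint module;
\item $\operatorname{Sym}^2\C^r$ and its dual, for $\SL_r$;
\item $S^3$, $S^5$ and $S^7$, for $\SL_2$;
\item the modules of dimensions 16 and 20, for $\Sp_4$.
\end{itemize}
This follows from Weyl's formula, by which the dimension increases with each coefficient of the highest weight; see also the tables in \cite{Lu}. In particular, every irreducible module of level at least 2 has cost at least $\dim H+1$.

\begin{lem}\label{table}
Either $\eps_i\ge4$, or the $G_i$-module $B_i$ appears in the following table.
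\[
\begin{array}{r|l}
\eps_i & B_i\\ \hline
-4 & \operatorname{Sym}^2W\oplus\operatorname{Sym}^2W^*\ \text{ for }\SL(W)=\SL_3\\
-2 & S^3\ \text{ for }\SL_2\\
0 & \mathfrak g_i\oplus\mathfrak g_i\ \text{ for types }\mathsf A_1,\mathsf A_2,\mathsf G_2;\quad S^5\ \text{ for }\SL_2\\
2 & S^3\oplus S^3\ \text{ or }\ S^7\ \text{ for }\SL_2
\end{array}
\]
\end{lem}

\begin{proof}
The number $\eps_i$ is even, so suppose $\eps_i\le2$. For types $\mathsf A_1$, $\mathsf A_2$ and $\mathsf G_2$ the table follows from the list above.

Every other type has two orthogonal long roots. By lemma \ref{polytope}(iii), their coroots have a weight $(p,q)$ with $p+q>a_i$. So either $a_i\ge3$, or $B_i$ has the weight $(2,1)$. Adjoint modules and symmetric squares satisfy neither condition. Hence $G_i=\Sp_4$, and $B_i$ is irreducible of dimension 16 or 20.

The highest weight $\lambda$ of $B_i$ is then a vertex of the $T_i$-polygon of $V$, of multiplicity one. Let $x\in X$ be the corresponding point, and let $w$ be the quarter turn in the Weyl group. The space $\hat T_x$ contains exactly one of the opposite weights $w\lambda$ and $w^{-1}\lambda$, say the first. By lemma \ref{cell}(iv), the line from $x$ to $wx$ lies in $X$. So does its translate, the line from $w^{-1}x$ to $x$. Thus $\hat T_x$ contains both weights, a contradiction.
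\end{proof}

\subsection{The centre}

By lemma \ref{blocks}, $C$ has at most $c+1$ pairs of non-zero weights. If $c\ge3$, the connected kernel of $c-3$ independent weights is a three-dimensional torus with at most 8 non-zero weights. This contradicts lemma \ref{polytope}(i).

Suppose $c=2$. Then there are three double blocks $R_l\oplus R_l^*$, whose $C$-weights are the vertices of a hexagon. By (A) the $B_i$ consist of single blocks, so $\eps_i\ge-2$. Apply (B) to the kernel of each of the three weights. It shows that every $G_i$ acts non-trivially on at least two of the $R_l$. Hence $\sum\dim R_l\ge3+2s$, and $\dim V\ge2\dim G+2+2s$. By \eqref{dimension}, $s=0$ and $\dim V=6$.

The tangent space at a vertex now consists of that vertex and its two neighbours. Let $\lambda_0,\lambda_1,\lambda_2,-\lambda_0$ be consecutive vertices, and let $\tau$ be maximal on the edge $\lambda_1\lambda_2$. By lemma \ref{cell}(i), the tangent spaces at $\lambda_1$ and $\lambda_2$ have the same $\tau$-weights. So $\langle\lambda_0,\tau\rangle=0$, and proposition \ref{pencil} applies, contrary to our assumption.

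Thus $c\le1$. If $s=0$, then $X$ is the closure of a curve $[1,t^i,t^{d-i},t^d]$ with $0<i<d/2$ and $\gcd(i,d)=1$. Smoothness gives $i=1$, which is item 2.\ of theorem \ref{main}.

From now on $s\ge1$. If $c=1$, fix a block $B_0=R\oplus R^*$ such that $C\simeq\C^*$ has its largest weight $b$ on $R$. Then $\PP(R)\subset X$. If $c=0$, put $B_0=0$. In both cases there is at most one double block other than $B_0$. Put $\eps_0=\dim B_0-2c\ge0$, and let $V'$ be the sum of the blocks outside $B_0,\dots,B_s$. By (A), inequality \eqref{dimension} reads
\begin{equation}\label{budget}
\eps_0+\eps_1+\dots+\eps_s+\dim V'\le2 .
\end{equation}

\subsection{The simple factors}

\subsubsection{Case $\eps_1=-4$ --- symmetric matrices}

Here $B_1$ is the double block other than $B_0$, so $\eps_i\ge-2$ for $i\ge2$. Any other block on which $G_1$ acts non-trivially involves $W$ or $W^*$. It is therefore double, and equal to $B_0$. If $s\ge2$, then (B) gives $\dim R\ge3\cdot2^{s-1}$, which violates \eqref{budget}. So $s=1$. There are no single blocks, and $V=B_0\oplus B_1$. Write $(A,B)$ for the component in $B_1$.

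If $c=0$, the quadrics of $G_1$ say that $AB=\lambda\operatorname{Id}$ on $X$. By lemma \ref{blocks}, $\lambda\ne0$ at a general point. After rescaling the two summands, the closure of its orbit is \eqref{jordan} for symmetric matrices. So \emph{$X$ is the hyperplane reduction of $Gr_L(3,6)$}.

We now exclude $c=1$. Exchanging $W$ and $W^*$ if necessary, let $C$ have weight $b'\ge0$ on $\operatorname{Sym}^2W$. By (A), $b'<b$. By \eqref{budget}, $\dim R$ is 1 or 3.

Suppose $\dim R=1$. Then $b'>0$ by (B). The polynomial $F$ of lemma \ref{cell}(iii) is a homogeneous invariant of a symmetric matrix, so it is a multiple of $\det^j$. If $j\ge2$, it vanishes to order at least 4 along the matrices of rank one. The Gauss map is then constant there, contrary to (F2). If $j=1$, then $X$ is subadjoint by (F5).

Suppose $\dim R=3$, and write $(x,y)\in W\oplus W^*$ for the component in $B_0$. Along $\PP(R)$ we have $\hat T=R\oplus E\oplus E^\perp$, where $E\subset\operatorname{Sym}^2W\otimes\cO$ is a homogeneous subbundle. By (F2) it is a proper subbundle. So its elements satisfy $\det A=0$ if $R=W$, and $y^TAy=0$ if $R=W^*$.

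If $b'=0$, lemma \ref{cell}(ii) gives $(A,B)\in E\oplus E^\perp$. So $\tr AB$ vanishes on $X$, contrary to lemma \ref{blocks}.

If $b'>0$, lemma \ref{cell}(ii) gives $A\in E$. The quadrics of $G$ give
\[
2AB+xy^T=\lambda\operatorname{Id},\qquad b'\tr AB\pm b\,y^Tx=0.
\]
By lemma \ref{blocks}, $p=y^Tx$ is non-zero at a general point. The eigenvalues of $2AB$ are $\lambda,\lambda,\lambda-p$. Now $\lambda=0$ would give $b'=2b$, and $\lambda=p$ would give $b'=b$. So $A$ is invertible. Since $ABA$ is symmetric, $Ay$ is a non-zero multiple of $x$, and $y^TAy\ne0$. This contradicts $A\in E$.

\subsubsection{Case $\eps_1=-2$ --- binary cubics}

We may now assume that all $\eps_i\ge-2$. Call $G_i$ \emph{cubic} if $\eps_i=-2$. We show that there are no cubic factors.

A cubic factor acts through $S^2$ on some block. Otherwise apply lemma \ref{cell}(iii) to its torus. The polynomial $F$ has weighted degree 6, and all its variables have degree at least 2. So $F$ is a cubic form, and $X$ is subadjoint by (F5).

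A block on which $r\ge1$ cubic factors act through $S^2$ has the form $(S^2)^{\boxtimes r}\boxtimes B'$ with $B'$ symplectic. Its dimension is at least $3r\dim B'$. Consider one of the modules $B_0$, $B_i$, $V'$, and suppose that $t\ge1$ cubic factors act through $S^2$ on blocks of it. We obtain respectively
\begin{align*}
\eps_0&\ge6t-2\ge2t+2,\\
\eps_i&\ge3t(\dim G_i+1)-2\dim G_i\ge2t+4,\\
\dim V'&\ge6t\ge2t+4.
\end{align*}
Each cubic factor contributes $-2$ to \eqref{budget} and is counted in at least one of these estimates. So there can be only one cubic factor $G_1$, and then $R=S^2$ and $V'=0$.

Apply $(\ast)$ to the point of $\PP(R)$ of $T_1$-weight zero and to $H=C\times G_2\times\dots\times G_s$. We get a Lagrangian subspace of $V^H=S^3$ that is stable under the normaliser of $T_1$. It would contain two opposite weight spaces, which is impossible.

\subsubsection{Case of non-negative $\eps_i$ --- reduction to $\SL_2$}

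Now every term of \eqref{budget} is 0 or 2. So all $B_i$ appear in lemma \ref{table}, $\dim R\le2$ and $\dim V'\le2$. We show that this leads to a contradiction.

A factor $G_j$ with $j\ne i$ acts on $B_i$ through the centraliser of $G_i$ in $\Sp(B_i)$. This action is trivial unless $G_j=\SL_2$ and $B_i=\mathfrak g_i\boxtimes S^1$.

In particular, a factor $G_i$ of rank two acts only on $B_i=\mathfrak g_i\oplus\mathfrak g_i$. Its quadrics say that the two components commute, so their common centraliser has dimension at least 2. Then $n\le\dim G-2$. This is impossible, because non-negativity of the $\eps_i$ gives $\dim V\ge2\dim G$. So every $G_i$ is $\SL_2$.

\begin{lem}\label{conic}
Suppose that $V=(S^2\otimes\C^2)\oplus(S^1\otimes M)$ as a $G_1$-module, where $M$ is a quadratic space. On the extremal line of $T_1$, the subbundle $E_{-1}\subset M\otimes\cO$ is isotropic, and $0<\rk E_{-1}<\frac12\dim M$. In particular $\dim M\ge3$.
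\end{lem}

\begin{proof}
Since proposition \ref{pencil} does not apply, $M\ne0$ and $n\ge3$. Identify $V_1$ and $V_{-1}$ with $M$. The operator $\xi_+$ preserves $\hat T$ along the extremal line, so $E_1^\perp=E_{-1}\subset E_1$.

The bundle $E_0$ is spanned by $\xi_-x$, so it is $\cO(-1)$. If $E_{-1}=0$, then $\hat T^*$ has degree 1 on the line, contrary to (F3).

If $E_{-1}=E_1$, then by lemma \ref{cell}(ii) the quadric $\langle v_1,v_1\rangle$ vanishes on $X$. Its $G_1$-translates give a copy of $\mathfrak{sl}_2$ acting on $S^1\otimes M$ alone. This contradicts lemma \ref{polytope}(ii).
\end{proof}

\subsubsection{Case $s\ge2$ --- several copies of $\SL_2$}

The only blocks that link two simple factors are those of the form $B_i=S^2\boxtimes S^1$. By (B) we have $\binom s2\le s$, so $s\le3$.

Suppose $c=1$. There are at most two double blocks, and each links $C$ to at most one simple factor. By (B) and \eqref{budget}, after renumbering we have $s=2$, $R=S^1\boxtimes S^0$ and $V'=0$. Moreover $B_2$ is a double block with non-zero $C$-weights, and $B_1=S^2\boxtimes S^1$. Apply $(\ast)$ to a weight vector of $R$ and to $H=C\times T_1$. It gives a $G_2$-stable Lagrangian subspace of $V^H=S^1$, which is absurd.

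So $c=0$, and $V'$ is zero or the standard module of one factor.

Suppose $s=3$. With a suitable numbering modulo 3, $B_i$ is the module $S^2\boxtimes S^1$ of $G_i\times G_{i+1}$. We may assume that $G_3$ acts trivially on $V'$. Apply $(\ast)$ to the highest weight vector of $B_1$ and to $H=T_1\times T_2$. Again $V^H=S^1$, now for $G_3$, and we have the same contradiction.

So $s=2$, and we may assume $B_1=S^2\boxtimes S^1$. Suppose that $G_1$ acts trivially on $B_2$. Since proposition \ref{pencil} does not apply to $T_1$, we have $V'=S^1\boxtimes S^0$. Then the $G_1$-module $V^{T_2}$ contains $S^1$ exactly once. This contradicts $(\ast)$ at a highest weight vector of $B_2$.

There remains $B_2=S^1\boxtimes S^2$. By symmetry we may assume that $G_2$ acts trivially on $V'$. The weight polygon has the vertices $(\pm2,\pm1)$ and $(\pm1,\pm2)$, each of multiplicity one. Lemma \ref{conic} applies with $M=S^2$ or $M=S^2\oplus S^0$, and gives $\rk E_{-1}=1$.

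At the point of weight $(2,1)$, the isotropic line $E_{-1}$ is stable under a Borel subgroup of $G_2$. So it has weight $(-1,2)$, and the weights of the tangent space there are
\[
(2,1),\ (2,-1),\ (1,2),\ (1,0),\ (0,1),\ (-1,2).
\]
All of them satisfy $p+q>0$. By lemma \ref{cell}(iv), the line joining the points of weights $(2,1)$ and $(-1,2)$ lies in $X$. So does its reflection, which joins $(-2,1)$ and $(1,2)$. Thus the tangent space at $(1,2)$ has a weight with $p+q=-1$. But $(2,1)$ and $(1,2)$ both lie on the extremal component for $p+q$. This contradicts lemma \ref{cell}(i).

\subsubsection{Case $s=1$ --- binary forms}

Here $\dim V\le8+2c$, and weights refer to $T_1$. If $c=1$ and $\dim R=1$, then $G$ fixes the point $\PP(R)$ of $X$. In that case $V$ has a $G_1$-stable Lagrangian subspace, so every $S^j$ occurs with even multiplicity.

\paragraph{The module $B_1=S^2\oplus S^2$.}
The complement of $B_1$ has dimension at most $2+2c$. It contains $S^1$, since proposition \ref{pencil} does not apply. It contains a trivial $G_1$-module by lemma \ref{conic}. So $c=1$, $\dim R=1$ and $S^1$ occurs once, a contradiction.

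\paragraph{The module $B_1=S^3\oplus S^3$.}
Write $B_1=S^3\otimes M$, where $M$ is a quadratic plane. The set $X\cap\PP(B_1)$ is a union of components of the fixed locus of $-1\in G_1$. Let $Y$ be the one containing the line $\PP(V_3)$. It is smooth and Legendrian in $\PP(B_1)$. It spans this space, being $G_1$-stable.

Identify each weight space of $B_1$ with $M$. At $x\in V_3$, the operators $\xi_-$ and $\xi_+$ show that $x\in E_{1,x}$ and $E_{1,x}^\perp\subset E_{1,x}$. Taking $x$ non-isotropic, we get $E_1=M\otimes\cO$. So the Gauss map of $Y$ is constant on a line, contrary to (F2).

\paragraph{The modules $B_1=S^5$ and $B_1=S^7$.}
Suppose $c=1$. Then $\dim R=1$ is excluded by the multiplicity of $B_1$. If $\dim R=2$, then $V'=0$ and proposition \ref{pencil} applies to $C$. So $c=0$. By (F8), $V\ne S^7$. Hence $V$ is $S^5$ or $S^5\oplus S^1$. Let $x$ span $V_5$. Then $\hat T_x$ contains $V_5\oplus V_3$.

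Suppose $V_1\subset\hat T_x$. Consider the fixed locus in $X$ of an element of order 4 in $T_1$. Its component through $x$ is a hypersurface in $\PP(V_5\oplus V_1\oplus V_{-3})$. On this space $q_{\xi_-}$ is non-degenerate of rank at least 3, and $q_{\xi_+}$ has rank 2. They cannot both vanish on a hypersurface.

So $\hat T_x$ contains a non-zero $u\in V_{-1}$, and hence also $\xi_+u$. Then $n=3$, and the weights of $\hat T_x$ are $5,3,1,-1$, with sum 8. By lemma \ref{cell}(iv), the line $xu$ lies in $X$. So $\hat T_u$ has the weights $5$ and $-1$. Its other two weights add up to at least $-4$, so the total is non-negative. The degree of $\hat T^*$ on the line is the difference of the two totals divided by $5-(-1)$. It is at most $8/6$, contrary to (F3).

\medskip
This exhausts the cases and completes the proof of theorem \ref{main}.\qed

\end{document}
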